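\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the Lata{\l}a--Tkocz theorem\\ on suprema of canonical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lata{\l}a and Tkocz showed that the expected supremum of a canonical process based on independent variables with regularly growing moments is comparable to a chaining functional built from the $L^p$ distances. We give a short proof that assumes no minoration, concentration or majorizing measure theorem. The main new step is an inequality for measures on the real line, which tensorizes directly into the required Sudakov minoration. The multiscale part of the proof reduces to summing one linear recurrence.
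\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be independent random variables with mean zero and variance one. For $t\in\ell^2$ put $X_t=\sum_i t_iX_i$. For nonempty $T\subset\ell^2$ let
\[
S(T)=\E\sup_{s,t\in T}(X_s-X_t),\qquad
\gamma_X(T)=\inf\sup_{t\in T}\sum_{n\ge0}\Delta_{2^n}(A_n(t)).
\]
An expected supremum over an infinite set means the supremum of its values over finite subsets. Here $\Delta_p(A)=\sup_{s,t\in A}\|X_s-X_t\|_p$. The infimum runs over \emph{admissible} sequences, that is, increasing sequences $(\mathcal A_n)$ of partitions of $T$ with $\mathcal A_0=\{T\}$ and $|\mathcal A_n|\le2^{2^n}$. The cell of $\mathcal A_n$ containing $t$ is $A_n(t)$. The letter $C$ denotes universal constants.

\begin{thm}\label{main}
Suppose that, for some $\alpha\ge1$, $\beta>1$ and all $i$,
\begin{align}
\|X_i\|_p&\le\alpha\frac pq\|X_i\|_q &&(p\ge q\ge2),\tag{R}\label{R}\\
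\|X_i\|_{\beta p}&\ge2\|X_i\|_p &&(p\ge2).\tag{S}\label{S}
\end{align}
Then for every nonempty $T\subset\ell^2$,
\[
\tfrac1{32}S(T)\le\gamma_X(T)\le C\alpha^{17}\log(2\beta)\,S(T).
\]
\end{thm}

With an unspecified constant $C(\alpha,\beta)$ on the right, this is the main theorem of Lata{\l}a and Tkocz \cite{LT}. The first inequality is routine chaining. The second contains Talagrand's majorizing measure theorem \cite{T87} and his theorem for exponential variables \cite{T94}.

\paragraph{Previous proofs.}
The proof in \cite{LT} is a reduction to Lata{\l}a's theorem for log-concave tails with a doubling condition \cite{La}, which extends \cite{T94}; see also \cite[Chapter 10]{Tbook}. That theorem rests on three results: the Sudakov minoration for log-concave tails, concentration for the exponential measure, and Talagrand's partition scheme for families of distances. Its conclusion is translated into $L^p$ distances by the moment estimates of \cite{GK,La2}. Bednorz \cite{Be} gave another proof of minoration for independent coordinates, which uses the minoration for exponentials as an input.

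Short proofs are known in the Gaussian case, by Talagrand \cite{T92}, van Handel \cite{vH}, Liu \cite{Liu} and Zadik \cite{Z}. The information-theoretic approach has been extended by Pathak and Zhivotovskiy \cite{PZ}, and to Bernoulli processes by Liu and Zadik \cite{LZ}. To our knowledge, these works do not give Theorem~\ref{main}.

Hu, Wang and Wu \cite{HWW1} characterized the suprema for all log-concave tails, and Bednorz, Martynek and Meller \cite{BMM} gave a variational proof of that result. Both papers take the exponential case of Theorem~\ref{main} as an external input. An abstract partition scheme for families of distances, with the growth condition as a hypothesis, is developed in \cite{HWW2}.

\paragraph{What is new.}
The contribution is the proof. Beyond calculus and basic integration theory, it uses only the inequalities of Jensen, Markov and Paley--Zygmund. There are three simplifications.
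\begin{enumerate}
\item The Sudakov minoration follows from a one-dimensional inequality (Lemma~\ref{one}), which says that a certain penalized log-partition function is a submartingale. All laws are treated at once. No Gaussian, Bernoulli or exponential minoration is used, and the index set is not decomposed.
\item The partitions are built and estimated in one short argument (Proposition~\ref{part}). Cells carry no scale labels, and no subsequences of levels are selected.
\item One formula, \eqref{deff}, replaces the successive modifications of the tails in \cite{LT}. Two-sided moment estimates for sums are not needed.
\end{enumerate}
The proof also gives the explicit factor $\log(2\beta)$, which is of optimal order (Section~\ref{rem}).

\paragraph{What is borrowed.}
Combining minoration and concentration into a growth inequality is Talagrand's plan \cite{T92,T94}. The concentration inequality is due to Talagrand \cite{T91} and Maurey \cite{Ma}; we include a proof by the transport method of \cite{T96}. Regularizing the variables by means of the Paley--Zygmund inequality comes from \cite{LT}. Absorbing a fraction of the chaining sum into itself is in the spirit of \cite{vH}. Induction on the dimension was used for lower bounds of this kind by Barvinok and Samorodnitsky \cite{BS}, for subsets of $\{0,1\}^d$, and in the earlier minoration for exponentials (see the discussion in \cite{Be}).

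\section{A model process}\label{model}

We first work with variables of a convenient form, and return to the $X_i$ in Section~\ref{proof}.

Call $f\colon\R\to\R$ a \emph{profile} if it is odd and nondecreasing, $f(x)=x$ on $[0,1]$, and $f(x)/x$ is nonincreasing on $(0,\infty)$. A profile is continuous. On $[0,\infty)$ it is subadditive and satisfies $f(x)\le x$. Considering equal and opposite signs separately, we get
\begin{equation}\label{sub}
|f(x)-f(y)|\le2f(|x-y|)\qquad(x,y\in\R).
\end{equation}
Let $w(x)=\min(x^2,|x|)$, and define the \emph{cost} of $f$ by
\begin{equation}\label{cost}
\varphi(u)=\sup_{x\ge0}\bigl(|u|f(x)-w(x)\bigr)\in[0,\infty].
\end{equation}
It is even, convex and lower semicontinuous. Since $f(x)\le x$,
\begin{equation}\label{quad}
\varphi(u)\le u^2/4\qquad(|u|\le1).
\end{equation}

Fix profiles $f_1,f_2,\dots$ with costs $\varphi_1,\varphi_2,\dots$. Let $\xi,\xi_1,\xi_2,\dots$ be independent with density $\frac12e^{-|x|}$. For $t\in\ell^2$ and nonempty $A\subset\ell^2$ put
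\[
Y_i=f_i(\xi_i),\qquad Y_t=\sum_it_iY_i,\qquad F(A)=\E\sup_{t\in A}Y_t\ge0.
\]
The series converges in $L^2$, because the $Y_i$ are symmetric and $\E Y_i^2\le2$. For $p\ge1$ let
\[
\Phi(t)=\sum_i\varphi_i(t_i),\qquad |t|_p=\inf\{a>0:\Phi(pt/a)\le p\}.
\]
By convexity and \eqref{quad}, $|\cdot|_p$ is a finite seminorm on $\ell^2$. Write $B_p(t,a)$ for its closed balls and $\diam_p$ for the corresponding diameter. For $a>0$, the inequality $|t|_p\le a$ is equivalent to $\Phi(pt/a)\le p$. In particular,
\begin{equation}\label{doub}
|t|_{2p}\le2|t|_p.
\end{equation}

If we keep only the first $d$ coordinates of each vector and let $d\to\infty$, then $\Phi$ increases to its full value and $Y_t$ converges in $L^2$. We refer to this as \emph{truncation}.

\section{Minoration}

\begin{lem}\label{one}
Let $f$ be a profile with cost $\varphi$, and let $Y=f(\xi)$. For a nonzero finite positive measure $\nu$ on $\R$ with finite support, put
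\[
H(z)=\sup_{y\in\R}\log\int e^{zu-\varphi(u-y)}\,d\nu(u).
\]
Then $\E H(36Y)\ge\log\nu(\R)$.
\end{lem}

\begin{proof}
The function $H$ is finite, convex and Lipschitz. Translating $\nu$ by $c$ adds $cz$ to $H(z)$, which does not change $\E H(36Y)$. Multiplying $\nu$ by a constant shifts both sides equally. So we may assume that $H\ge H(0)=0$.

The function $G(z)=H(z)+H(-z)$ is then nondecreasing in $|z|$ and dominates $H(\pm z)$. Fix $\delta>\E G(2Y)$ and define $r\ge1$, $h\ge0$ and $b\ge1$ by
\[
e^{-r}=\min(\delta,1/e),\qquad h=G(2f(r)),\qquad b=r/f(r).
\]
Since $G(2Y)\ge h$ when $|\xi|\ge r$, we have $h\le\delta e^r\le1+e\delta$. We bound the mass of $\nu$ outside and inside $[-b,b]$.

\emph{Outside.} Let $z=2f(r)\ge2$. For $u\in[y,y+1]$ we have $\varphi(u-y)\le z(u-y)$ by \eqref{quad}. Hence
\[
e^{zy}\nu([y,y+1])\le e^{H(z)}\le e^h.
\]
Sum the resulting bounds on $\nu([y,y+1])$ over $y=b,b+1,\dots$, and treat the negative half-line in the same way. As $zb=2r$ and $e^{-2r}\le\delta/e$,
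\begin{equation}\label{far}
\nu(\{|u|>b\})\le\frac{2e^{h-2r}}{1-e^{-2}}\le\delta e^h.
\end{equation}

\emph{Inside.} Let $\bar Y=f(\min(|\xi|,r))$, so that $\PP(\bar Y\ge f(x))\ge e^{-x}$ for $0\le x\le r$. We claim that
\begin{equation}\label{cosh}
\E\cosh(2u\bar Y)\ge e^{\varphi(u)}\qquad(|u|\le b).
\end{equation}
We may take $u\ge0$. If $u\le1$, the left side is at least $1+2u^2/e\ge e^{u^2/4}$, and \eqref{quad} applies. Now let $1<u\le b$. The expression $uf(x)-w(x)$ is at most $0$ for $x\ge r$, and at most $u-1+\frac14$ for $x\le1$. So there is $x\in[1,r]$ with $\varphi(u)\le uf(x)-x+\frac14$. Since $uf(x)\ge1$ and $e/2>e^{1/4}$,
\[
\E\cosh(2u\bar Y)\ge\tfrac12e^{2uf(x)-x}\ge e^{uf(x)-x+1/4}.
\]
This proves \eqref{cosh}. Take $y=0$ in the definition of $H$, and note that $0\le G(2\bar Y)\le\min(h,G(2Y))$. We get
\begin{equation}\label{near}
\nu([-b,b])\le\E\int\cosh(2u\bar Y)e^{-\varphi(u)}d\nu(u)
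\le\E e^{G(2\bar Y)}\le1+e^h\,\E G(2\bar Y)\le1+\delta e^h.
\end{equation}

Adding \eqref{far} and \eqref{near} gives $\nu(\R)\le1+2e\delta e^{e\delta}\le e^{3e\delta}\le e^{9\delta}$. Letting $\delta\downarrow\E G(2Y)=2\E H(2Y)$, we obtain
\[
\log\nu(\R)\le18\,\E H(2Y)\le\E H(36Y),
\]
where the last step uses convexity and $H(0)=0$.
\end{proof}

\begin{prop}[Minoration]\label{sud}
Let $p\ge1$ and $a>0$. Let $A\subset\ell^2$ be finite, with $|A|\ge2^p$ and $|s-t|_p>a$ for all distinct $s,t\in A$. Then $F(A)\ge a/576$.
\end{prop}

\begin{proof}
By truncation we may assume $A\subset\R^d$. Let $\lambda=2p/a$ and let $\mu$ be the uniform probability measure on $\lambda A$. Put $M_0=0$ and
\[
M_k=\sup_{y_1,\dots,y_k}\log\int\exp\Bigl(\sum_{i\le k}\bigl[36t_iY_i-\varphi_i(t_i-y_i)\bigr]\Bigr)d\mu(t).
\]
This is a finite Lipschitz function of $Y_1,\dots,Y_k$, so it is integrable.

We claim that $(M_k)$ is a submartingale. Fix $Y_1,\dots,Y_{k-1}$ and $y_1,\dots,y_{k-1}$. Let $\nu$ be the image under $t\mapsto t_k$ of the measure
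\[
\exp\Bigl(\sum_{i<k}\bigl[36t_iY_i-\varphi_i(t_i-y_i)\bigr]\Bigr)d\mu(t).
\]
By Lemma~\ref{one}, the expectation of $M_k$ over $Y_k$ is at least $\log\nu(\R)$; this is trivial if $\nu=0$. The supremum of $\log\nu(\R)$ over $y_1,\dots,y_{k-1}$ is $M_{k-1}$, which proves the claim. Therefore
\begin{equation}\label{tensor}
0\le\E M_d\le36\lambda F(A)+\sup_{y\in\R^d}\log\int e^{-\Phi(t-y)}d\mu(t).
\end{equation}
For distinct $s,t\in\lambda A$ and any $y$, separation and convexity give
\[
p<\Phi\bigl(\tfrac12(s-t)\bigr)\le\tfrac12\Phi(s-y)+\tfrac12\Phi(t-y).
\]
So at most one $t\in\lambda A$ has $\Phi(t-y)\le p$. The integral in \eqref{tensor} is thus at most $2^{-p}+e^{-p}\le(\frac12+\frac1e)^p\le e^{-p/8}$. Hence $36\lambda F(A)\ge p/8$.
\end{proof}

\section{Concentration}

The material in this section is classical, and we prove it for completeness. Let $W(x)=x^2/16$ for $|x|\le2$ and $W(x)=(|x|-1)/4$ otherwise. Then $W$ is $C^1$, and
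\[
W\ge w/16,\qquad |2W'|\le\tfrac12,\qquad (2W')^2\le W.
\]

\begin{lem}[Talagrand, Maurey]\label{tau}
Let $\eta=(\eta_1,\dots,\eta_k)$ have independent coordinates with density $e^{-x}$ on $[0,\infty)$. Let $g,h$ be bounded continuous functions on $[0,\infty)^k$ with $h(x)\le g(y)+\sum_iW(x_i-y_i)$ for all $x,y$. Then $\log\E e^{h(\eta)}\le\E g(\eta)$.
\end{lem}

\begin{proof}
Let $k=1$ and $I=\E e^{h(\eta)}$. Define $\theta(x)$ for $x\ge0$ by $\int_{x+\theta(x)}^\infty e^{h(s)-s}ds=Ie^{-x}$. Then $\theta$ is $C^1$ and $\theta(0)=0$. Both $\theta$ and $\theta'$ are bounded, because $h$ is. Differentiating and taking logarithms,
\[
\log I=h(x+\theta)-\theta+\log(1+\theta')\le g(x)+W(\theta)-\theta+\log(1+\theta').
\]
For $v>-1$ and $|c|\le\frac12$, the inequality $\log s\le s-1$ at $s=(1-c)(1+v)$ gives
\[
\log(1+v)\le(1-c)v-c-\log(1-c)\le(1-c)v+c^2.
\]
Take $v=\theta'$ and $c=2W'(\theta)$. We get $\log I\le g+\psi'-\psi$, where $\psi=\theta-2W(\theta)$. Now integrate against $e^{-x}dx$ and use $\int_0^\infty(\psi'-\psi)e^{-x}dx=-\psi(0)=0$.

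For $k>1$, write $\eta'=(\eta_1,\dots,\eta_{k-1})$. By induction,
\[
\log\E e^{h(\eta',x_k)}\le\E g(\eta',y_k)+W(x_k-y_k)
\]
for all $x_k,y_k$. Apply the case $k=1$ to these two functions of one variable.
\end{proof}

\begin{prop}\label{conc}
Let $p\ge1$, $b>0$, and $Z=\max_{t\in A}Y_t$, where $A\subset B_p(0,b)$ is finite and nonempty. Then
\begin{equation}\label{lower}
\E\exp\Bigl(\frac p{32b}(\E Z-Z)\Bigr)\le e^{p/8}.
\end{equation}
Moreover, $\|Y_t\|_p\le32|t|_p$ for all $t\in\ell^2$.
\end{prop}

\begin{proof}
By truncation and Fatou's lemma we may assume $A\subset\R^d$. Realize $\xi_i$ as $\eta_i-\eta_{d+i}$, and write $-pZ/(32b)=g(\eta_1,\dots,\eta_{2d})$. By \eqref{sub} and subadditivity, and then by \eqref{cost},
\begin{align*}
|g(x)-g(y)|&\le\frac1{16}\max_{t\in A}\sum_{i\le d}\frac{p|t_i|}b
\bigl(f_i(|x_i-y_i|)+f_i(|x_{d+i}-y_{d+i}|)\bigr)\\
&\le\frac1{16}\Bigl(2\max_{t\in A}\Phi(pt/b)+\sum_{i\le2d}w(x_i-y_i)\Bigr)
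\le\frac p8+\sum_{i\le2d}W(x_i-y_i).
\end{align*}
The same bound holds for $g_n=\max(-n,\min(g,n))$. Apply Lemma~\ref{tau} to $g_n$ and $h=g_n-p/8$, and let $n\to\infty$. This gives \eqref{lower}.

For $A=\{t\}$, symmetry yields $\E e^{p|Y_t|/(32b)}\le2e^{p/8}$. Since $x^p\le e^{p(x-1)}$ for $x\ge0$, we get $\E(|Y_t|/(32b))^p\le2e^{-7p/8}\le1$ for every $b>|t|_p$.
\end{proof}

\section{Partitions}

Put $\eps=1/(33\cdot576)$.

\begin{lem}[Growth]\label{growth}
Let $p\ge1$ be an integer and $a>0$. Let $t^1,\dots,t^{2^p}\in\ell^2$ satisfy $|t^j-t^k|_p>a$ for $j\ne k$. If the sets $A_j\subset B_p(t^j,\eps a)$ are nonempty, then
\[
F\Bigl(\bigcup_jA_j\Bigr)\ge\eps a+\min_jF(A_j).
\]
\end{lem}

\begin{proof}
We may assume the $A_j$ are finite. Let $Z_j=\max_{t\in A_j}Y_{t-t^j}$, so that $\E Z_j=F(A_j)$. Then
\[
\max_j(Y_{t^j}+Z_j)\ge\max_jY_{t^j}+\min_jF(A_j)-\max_j(\E Z_j-Z_j).
\]
Proposition~\ref{sud} gives $\E\max_jY_{t^j}\ge33\eps a$. Jensen's inequality and \eqref{lower} give
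\[
\E\max_j(\E Z_j-Z_j)\le\frac{32\eps a}p\log(2^pe^{p/8})\le32\eps a.\qedhere
\]
\end{proof}

\begin{prop}\label{part}
Suppose that, for some integer $\ell\ge1$,
\begin{equation}\label{speed}
f_i(2^\ell x)\ge2f_i(x)\qquad\text{for all $i$ and all $x\ge0$}.
\end{equation}
Then every nonempty $T\subset\ell^2$ has an admissible sequence with
\[
\sup_{t\in T}\sum_{n\ge0}\diam_{2^n}A_n(t)\le C\ell F(T).
\]
\end{prop}

\begin{proof}
Substitute $2^\ell x$ for $x$ in \eqref{cost}. Since $w(2^\ell x)\le4^\ell w(x)$, we get $\varphi_i(4^\ell u/2)\ge4^\ell\varphi_i(u)$. Hence $|t|_{4^\ell p}\ge2|t|_p$. Put $m=44\ell$. As $2^{22}\ge128/\eps$, iteration gives
\begin{equation}\label{gap}
|t|_{2^{n+m}}\ge\frac{128}\eps|t|_{2^n}.
\end{equation}
We may assume that $M:=32F(T)/\eps$ is finite. Proposition~\ref{sud}, applied to pairs of points, gives $\diam_1T\le576F(T)\le M$. By \eqref{doub}, all diameters below are finite.

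\emph{Construction.} Start with $\mathcal A_0=\{T\}$. Given $A\in\mathcal A_n$, put $p=2^n$ and $a=\frac1{16}\diam_pA$. If $a=0$, leave $A$ unsplit. Otherwise define the \emph{remainder}
\[
R=\{t\in A:\ F(A\cap B_p(t,\eps a))\le F(A)-\eps a\}.
\]
The set $A\setminus R$ cannot contain $2^p$ points $t^j$ at mutual $|\cdot|_p$-distances greater than $a$. Indeed, Lemma~\ref{growth} for the sets $A\cap B_p(t^j,\eps a)$ would give $F(A)>F(A)$. Taking a maximal separated family, we partition $A\setminus R$ into fewer than $2^p$ pieces, each inside a ball of radius $a$. These pieces, together with $R$ if it is nonempty, are the cells of $\mathcal A_{n+1}$ inside $A$. The sequence is admissible, since $|\mathcal A_{n+1}|\le2^{2^n}|\mathcal A_n|$.

\emph{Estimate.} Fix $t\in T$ and write $D_n=\diam_{2^n}A_n(t)$ and $F_n=F(A_n(t))$. The sequence $(F_n)$ is nonincreasing and lies in $[0,F(T)]$. We claim that, for all $n\ge0$,
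\begin{equation}\label{rec}
D_n\le M\qquad\text{and}\qquad
D_{n+1}\le\tfrac14D_n+\tfrac14D_{n+m}+\frac{32}\eps(F_n-F_{n+m}).
\end{equation}
Let $a=D_n/16$. If $A_{n+1}(t)$ is not the remainder of $A_n(t)$, then \eqref{doub} gives $D_{n+1}\le4a=D_n/4$. If it is the remainder, then $\eps a\le F(T)$, and \eqref{doub} gives $D_{n+1}\le32a\le M$. Since $D_0\le M$, the first claim follows by induction. For the second, only the case of the remainder is left, and there are two possibilities.
\begin{itemize}
\item If $A_{n+m}(t)\subset B_{2^n}(t,\eps a)$, then $F_{n+m}\le F_n-\eps a$, because $t\in R$. Hence $D_{n+1}\le32a\le\frac{32}\eps(F_n-F_{n+m})$.
\item Otherwise $\diam_{2^n}A_{n+m}(t)>\eps a$, so $D_{n+m}\ge128a$ by \eqref{gap}. Hence $D_{n+1}\le32a\le\frac14D_{n+m}$.
\end{itemize}
This proves \eqref{rec}. Let $\Sigma=D_0+\dots+D_k$, and sum the recurrence over $0\le n<k$. The last term telescopes, so
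\[
\Sigma-M\le\tfrac14\Sigma+\tfrac14(\Sigma+mM)+mM.
\]
Thus $\Sigma\le5mM\le C\ell F(T)$ for every $k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We use a standard comparison; compare \cite[Lemma 4.6]{LeT}.

\begin{lem}\label{comp}
Let $U$ and $V$ be random vectors in $\R^d$, each with independent symmetric coordinates having all moments finite. Suppose that $K\ge1$ and $\PP(|U_i|>s)\le K\,\PP(K|V_i|>s)$ for all $i$ and $s\ge0$. Then $\E\Psi(U)\le\E\Psi(K^2V)$ for every convex $\Psi$ of polynomial growth.
\end{lem}

\begin{proof}
Let $\delta_i\in\{0,1\}$ have mean $1/K$ and be independent of each other and of $U$. By Jensen's inequality, $\E\Psi(U)\le\E\Psi((K\delta_iU_i)_i)$. By hypothesis, $|K\delta_iU_i|$ is stochastically dominated by $|K^2V_i|$. For a convex function $\psi$ on $\R$, the sum $\psi(x)+\psi(-x)$ is nondecreasing in $|x|$. So replacing $K\delta_iU_i$ by an independent copy of $K^2V_i$, one coordinate at a time, does not decrease the expectation.
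\end{proof}

\paragraph{Choice of profiles.}
For $x\ge0$ let
\begin{equation}\label{deff}
f_i(x)=\min\Bigl\{x,\ \inf_{q\ge2}\max(1,x/q)\|X_i\|_q\Bigr\},
\end{equation}
and extend $f_i$ to an odd function. The two monotonicity conditions for a profile are preserved by infima, and $\|X_i\|_q\ge1$. So $f_i$ is a profile. Moreover,
\begin{equation}\label{fm}
f_i(p)\le\|X_i\|_p\le\alpha f_i(p)\qquad(p\ge2).
\end{equation}
For the first inequality take $q=p$. For the second, use monotonicity of moments when $q\ge p$, condition \eqref{R} when $q\le p$, and $\|X_i\|_p\le\alpha p/2$.

Let $k=\lceil\log_2(2\alpha)\rceil$ and $\ell=\lceil\log_2(4\beta^k)\rceil$, so that $\ell\le C\alpha\log(2\beta)$. For $x\ge\frac12$, \eqref{fm} and \eqref{S} give
\[
f_i(2^\ell x)\ge\alpha^{-1}\|X_i\|_{4\beta^kx}\ge2\|X_i\|_{4x}\ge2f_i(x).
\]
For $0\le x\le\frac12$ we have $f_i(2^\ell x)\ge f_i(2x)=2f_i(x)$. Thus \eqref{speed} holds.

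\paragraph{Comparison of tails.}
Let $V_i=X_i-X_i'$, where $(X_i')$ is an independent copy of $(X_i)$. We drop the index $i$ in this paragraph. For $p\ge2$, Jensen's inequality and \eqref{fm} give $f(p)\le\|V\|_p\le2\alpha f(p)$. Since $f(2p)\le2f(p)$, also $\|V\|_{2p}\le4\alpha\|V\|_p$.

Apply to $Q=|V|^p$ Markov's inequality and the Paley--Zygmund inequality
\[
\PP(Q>c\,\E Q)\ge(1-c)^2(\E Q)^2/\E Q^2,
\]
with $c=2^{-p}$. Writing $\kappa=2\log(8\alpha)$, we get
\[
\PP(|V|>2e\alpha f(p))\le e^{-p},\qquad \PP(2|V|>f(p))\ge e^{-\kappa p}\qquad(p\ge2).
\]
Let $K=e^{2\kappa}=(8\alpha)^4$ and $x\ge0$. Use the first bound with $p=x$ if $x\ge2$, and note that $Ke^{-x}\ge1$ otherwise. Use the second with $p=2+x/\kappa$, for which $f(x)\le\kappa f(p)$. This gives
\begin{equation}\label{tails}
\PP(|V|>Kf(x))\le Ke^{-x},\qquad e^{-x}\le K\,\PP(K|V|>f(x)).
\end{equation}
The function $f$ is continuous, and it is unbounded by \eqref{speed}. So for each $s\ge0$ there is a largest $x$ with $f(x)=s$, and then $\PP(|Y|>s)=e^{-x}$. Thus \eqref{tails} says that Lemma~\ref{comp} applies to $(V_i)$ and $(Y_i)$ in both directions.

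\paragraph{The second inequality.}
Write $V_t=\sum_it_iV_i$. Jensen's inequality, Lemma~\ref{comp} and Proposition~\ref{conc} give, for $p\ge1$,
\begin{equation}\label{transfer}
\|X_t\|_p\le\|V_t\|_p\le32K^2|t|_p,\qquad
F(T)\le K^2\,\E\sup_{t\in T}V_t\le K^2S(T).
\end{equation}
These are first obtained for finitely many vectors in $\R^d$. They extend to the general case by truncation and Fatou's lemma. For the partitions of Proposition~\ref{part} we conclude that
\[
\gamma_X(T)\le32K^2\sup_{t\in T}\sum_{n\ge0}\diam_{2^n}A_n(t)
\le CK^4\ell\,S(T)\le C\alpha^{17}\log(2\beta)\,S(T).
\]

\paragraph{The first inequality.}
This is the usual chaining argument. Take an admissible sequence with $\Gamma:=\sup_t\sum_n\Delta_{2^n}(A_n(t))<\infty$. Choose a point in each cell, and let $\pi_n(t)$ be the point chosen in $A_n(t)$. Then $X_{\pi_n(t)}\to X_t$ in $L^1$.

Let $\mathcal U_n$ be the set of nonzero increments $X_{\pi_{n+1}(t)}-X_{\pi_n(t)}$, each divided by its $L^{2^n}$ norm. This norm is at most $\Delta_{2^n}(A_n(t))$, and $|\mathcal U_n|\le4^{2^n}$. Let $Z$ be the supremum of $|U|$ over $U\in\bigcup_n\mathcal U_n$, with $\sup\emptyset=0$. Then
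\[
\E Z\le8+8\sum_{n\ge0}\sum_{U\in\mathcal U_n}\E(|U|/8)^{2^n}\le8+8\sum_{n\ge0}2^{-2^n}\le16.
\]
For each $t$ we have $|X_t-X_{\pi_0(t)}|\le\Gamma Z$ almost surely, and $\pi_0(t)$ does not depend on $t$. Hence $S(T)\le32\Gamma$. This completes the proof of Theorem~\ref{main}.\qed

\section{Two remarks}\label{rem}

\paragraph{Minoration under \eqref{R} alone.}
In deriving \eqref{transfer}, we used \eqref{S} only to know that $f$ is unbounded. If $f$ is bounded and $s\ge\sup f$, then $\PP(|Y|>s)=0$, and $\PP(|V|>Ks)=0$ by \eqref{tails}. So \eqref{transfer} holds without \eqref{S}. Proposition~\ref{sud} then gives $S(T)\ge u/(C\alpha^{16})$ whenever $|T|\ge2^p$ and $\|X_s-X_t\|_p\ge u$ for all distinct $s,t\in T$. This recovers the Sudakov minoration of \cite{LT}, which includes the case of random signs.

\paragraph{The factor $\log(2\beta)$ is of optimal order.}
Let $r\ge2$ be an integer and $X_i=c\,\mathrm{sgn}(\xi_i)|\xi_i|^{1/r}$, with $c>0$ chosen to give variance one. The standard bounds $(1+s)/e\le\Gamma(1+s)^{1/s}\le1+s$ for Euler's Gamma function give
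\[
e^{-1}(1+p/r)\le(\|X_i\|_p/c)^r\le1+p/r.
\]
Hence $c^r\le e$, condition \eqref{R} holds with $\alpha=2$, and \eqref{S} holds with $\beta=8^r$. Let $T$ consist of $N=2^{2^r}+1$ standard basis vectors. Then
\[
S(T)\le2c\bigl(\E\max_{i\le N}|\xi_i|\bigr)^{1/r}\le2c(1+\log N)^{1/r}\le C.
\]
In any admissible sequence, some cell of $\mathcal A_r$ contains two points. Therefore $\gamma_X(T)\ge\sqrt2\,r=\sqrt2\log_8\beta$.

\end{document}
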